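\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\newcommand{\dem}{\noindent{\bf Proof. }}
\newcommand{\cqfd}{\hfill$\Box$\par\medskip}

\newcommand{\FF}{\mathbb F}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OOO}{\mathscr O}
\newcommand{\X}{\mathscr X}
\newcommand{\Y}{\mathscr Y}
\newcommand{\ppp}{\mathfrak p}
\newcommand{\uuu}{\mathfrak u}
\newcommand{\genus}{\mathfrak g}
\newcommand{\mm}{{\tt m}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\redn}{\operatorname{\tt N}}
\newcommand{\bigO}{\operatorname{O}}
\newcommand{\card}{\operatorname{Card}}
\newcommand{\covol}{\operatorname{covol}}
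\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}

\title{A counting proof of the equidistribution of divergent\\
diagonal orbits in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dang, Paulin and Sayous proved by the entropy method that the divergent
diagonal orbits attached to the reduced fractions with a given
denominator equidistribute in the space of lattices over a local field
of positive characteristic. We derive their theorem from two M\"obius
inversions and one unfolding, without any ergodic theory. The argument
removes their assumptions on the class number and on the degree of the
denominator, computes the normalising constant, and gives an error
term. We also give a short proof of their classification of the
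divergent orbits.
\end{abstract}

\section{Introduction}

The divergent orbits of the diagonal group in the space of unimodular
lattices of $\RR^n$ were classified by Margulis \cite[Appendix]{TW}.
David and Shapira \cite{DS1,DS2} showed that those attached to the
reduced fractions with a given denominator equidistribute as the
denominator grows; see \cite{DKMS} for a strengthening when $n=2$, and
\cite{PPS} for divergent geodesics in negative curvature. Dang, Paulin
and Sayous \cite{DPS} established both results over function fields.
The equidistribution proofs of \cite{DS1,DS2,DPS} first exclude escape
of mass. They then bound from below the entropy of a limit measure,
using partitions adapted to dynamical balls, and conclude by the
uniqueness of the measure of maximal entropy \cite{EL}. The aim of this
note is to replace all of this, over function fields, by a direct count.

Our notation is close to that of \cite{DPS}. Let $K$ be a global
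function field with genus $\genus$, field of constants $\FF_q$ and zeta
function $\zeta_K$. Let $v$ be a place of $K$, with completion $K_v$,
valuation ring $\OOO_v$, residue field of order $q_v$ and absolute
value $|\cdot|=q_v^{-v(\cdot)}$. Let $R=R_v$ be the Dedekind ring of
the elements of $K$ that are regular away from $v$. For a nonzero
$s\in R$, let $\varphi_v(s)=\card\,(R/sR)^\times$ and let $\omega(s)$
be the number of prime ideals dividing $s$.

Fix $n\geq2$. Let $G_1=\{g\in\GL_n(K_v):|\det g|=1\}$, let $A_1$ be its
diagonal subgroup, and let $\GL^1_n(K)=G_1\cap\GL_n(K)$. The Haar
measures of $G_1$ and $A_1$ are those for which $\GL_n(\OOO_v)$ and
$A_1\cap\GL_n(\OOO_v)$ have mass $1$. The space $\X_1=G_1/\GL_n(R)$ of
the lattices $gR^n$ with $g\in G_1$ carries the quotient measure
$\mm_{\X_1}$. For $x\in\X_1$, let $\overline\mu_x$ be the image of the
Haar measure of $A_1$ under $a\mapsto ax$. The orbit $A_1x$ is {\it
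divergent} when this map is proper. We begin by reproving
\cite[Theo.~1.1]{DPS}.

\begin{theo}\label{theo:class}
The orbit under $A_1$ of a lattice $x\in\X_1$ is divergent exactly when
$x\in A_1\GL^1_n(K)\,R^n$.
\end{theo}

The proof in \cite{DPS} adapts the iterative construction of Margulis.
The one in Section \ref{sec:class} takes a maximal box without nonzero
lattice points and computes one determinant. Such boxes are a classical
tool in Mordell's problem in the geometry of numbers, see for instance
\cite{SW}.

\medskip
For a nonzero $s\in R$, let $\Phi(s)\subset K_v/R$ be the set of the
classes of the fractions $r/s$ with $r\in R$ and $rR+sR=R$. For a column
vector $\mb t\in K_v^{n-1}$, let
\[
\uuu_{\mb t}=\begin{pmatrix}1&0\\ \mb t&I_{n-1}\end{pmatrix}.
\]
The lattice $\uuu_{\mb t}R^n$ only depends on $\mb t$ modulo $R^{n-1}$.
We write $C_c^\infty$ for the locally constant functions with compact
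support. Here is the main result.

\begin{theo}\label{theo:main}
Let $c_{K,n}=\frac{(n-1)!}{q-1}\prod_{i=1}^{n-1}\zeta_K(-i)$. For every
$f\in C_c^\infty(\X_1)$ and every $s\in R$ with $|s|>1$, we have
\[
\frac{c_{K,n}}{(\varphi_v(s)\log_{q_v}|s|)^{n-1}}
\sum_{\mb t\in\Phi(s)^{n-1}}\overline\mu_{\uuu_{\mb t}R^n}(f)
=\mm_{\X_1}(f)+\bigO_f\Big(\frac{\omega(s)}{\log_{q_v}|s|}\Big).
\]
As $|s|\to+\infty$, the error term is $\bigO_f(1/\ln\ln|s|)$, and the
measures on the left hand side weak-star converge to $\mm_{\X_1}$.
\end{theo}

The convergence is \cite[Theo.~1.2]{DPS} when $R$ is principal and
$|s|\in q_v^{n\ZZ}$. Removing the first assumption and finding an error
term are both left open there. As in the proof given in \cite{DPS}, the
constant is $(n-1)!\,\|\mm_{\X_1}\|$, but the closed formula printed
there needs a correction, see Remark \ref{rem:constant}. Corollary
\ref{coro:general} covers the versions with unequal denominators
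\cite[Theo.~8.1, Coro.~8.4]{DPS}, again under weaker assumptions.

\medskip
The proof has three steps. The first one (Section \ref{sec:horo}) shows
that the translates of the compact orbit $\{\uuu_{\mb t}R^n:\mb t\in
K_v^{n-1}\}$ equidistribute. After unfolding, this amounts to counting
the $n$-tuples that generate a very dense lattice of rank $n-1$, which
is done by M\"obius inversion. The second step (Subsections
\ref{subsec:fractions} and \ref{subsec:symmetric}) replaces the average
over the reduced fractions by the average over all $\mb t$, by another
M\"obius inversion. This applies when the first coordinate axis is the
sparsest one in the translated lattice, which can be arranged by
permuting the axes. The third step (Subsection \ref{subsec:sum}) sums
over the diagonal group. Both inversions are easy because a dense enough
lattice has {\it exactly} the expected number of points in an
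ultrametric ball. We only rely on the standard facts recalled in Section
\ref{sec:background}.

Each step has antecedents. The unfolding is the one behind Siegel's mean
value formula \cite{Sie} and the study of closed horocycles through
Eisenstein series \cite{Sar}. Translates of this kind are usually
handled by mixing and quantitative nondivergence, see \cite{KM}, and
\cite{KL} for $R=\FF_q[T]$. The density of the generating tuples of a
fixed lattice is known \cite{MRW,GY,Mic}; what we need is an estimate
that is uniform in the shape of the lattice. The reduction to a simplex
and the permutation symmetry are due to David and Shapira \cite{DS2}.
Reduced fractions are also counted by inclusion-exclusion in
\cite{DS1,DS2,DPS}, in order to exclude escape of mass, whereas here
this count yields the equidistribution itself. When $n=2$, the strategy
is akin to Heilbronn's computation \cite{Hei} of the average length of
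continued fractions.

\section{Background material}\label{sec:background}

Implied constants may depend on $K$, $v$, $n$ and on the test function
$f$ or $\Psi$ under consideration, and on nothing else.

\subsection{Function fields}

See \cite{Ros} for the following facts. The letters $I$ and $\ppp$
denote nonzero ideals and nonzero prime ideals of $R$. Let
$\redn(I)=[R:I]$, and let $\mu_v(I)$ and $\varphi_v(I)$ be the M\"obius
and Euler functions. We have $R^\times=\FF_q^\times$, and
$|s|=\redn(sR)\geq1$ for every nonzero $s\in R$. We endow $K_v^k$ with
the maximum norm and with the Haar measure $\vol$ such that
$\vol(\OOO_v^k)=1$. All balls are closed balls. By the Riemann-Roch
theorem, $R$ is discrete and cocompact in $K_v$, with covolume
$\kappa=q^{\genus-1}$.

The product $\zeta_v(z)=\prod_\ppp(1-\redn(\ppp)^{-z})^{-1}$ converges
for $z>1$, and $\zeta_v(z)=(1-q_v^{-z})\zeta_K(z)$. The functional
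equation $\zeta_K(1-z)=\kappa^{2z-1}\zeta_K(z)$ gives two expressions
for the constant
\begin{equation}\label{eq:Z}
Z=\prod_{i=1}^{n-1}\zeta_K(-i)=\kappa^{n^2-1}\prod_{i=2}^n\zeta_K(i)\,.
\end{equation}
For $T>1$, at most $\zeta_v(2)T^2$ primes have norm at most $T$, and at
most $\ln|s|/\ln T$ other primes divide $s$. Taking
$T=(\ln|s|)^{1/3}$, we get, as $|s|\to+\infty$,
\begin{equation}\label{eq:omega}
\omega(s)=\bigO(\ln|s|/\ln\ln|s|)\,.
\end{equation}
Over a finite field of order $Q$, the proportion of the $n\times(n-1)$
matrices that have rank $n-1$ is
\begin{equation}\label{eq:rank}
\prod_{i=2}^n(1-Q^{-i})\,.
\end{equation}

\subsection{Lattices and covering radii}

A {\it lattice} of $K_v^k$ is a discrete cocompact $R$-submodule $M$,
not necessarily free. Its {\it covering radius} $\rho(M)$ is the largest
distance from a point of $K_v^k$ to $M$.

\begin{lemm}\label{lem:lattice}
Let $M$ be a lattice of $K_v^k$.
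\begin{enumerate}
\item If $F\in C_c^\infty(K_v^k)$ is constant on the balls of some
radius $r\geq\rho(M)$, then $\covol(M)\sum_{y\in y_0+M}F(y)=\int F$ for
every $y_0\in K_v^k$.
\item If $M$ contains a basis of $K_v^k$ whose vectors have norm at
most $r$, then $\rho(M)\leq\rho(R)\,r$.
\item For every ideal $I$, we have
$\rho(IM)\leq q_v\,\kappa\redn(I)\,\rho(M)$.
\end{enumerate}
\end{lemm}

\dem (1) As a function of $y_0$, the sum is invariant under $M$ and
under the ball $B(0,r)$, hence is constant. Its integral over $K_v^k/M$
is $\int F$.

(2) Approximate the coordinates in this basis by elements of $R$.

(3) A ball of volume greater than $\kappa\redn(I)$ does not inject in
$K_v/I$. Hence $I$ contains some $b\neq0$ with $|b|\leq
q_v\,\kappa\redn(I)$, and $IM$ contains $bM$.
\cqfd

\subsection{Spaces of lattices}

Let $G=\SL_n(K_v)$, $\Gamma=\SL_n(R)$ and $A=A_1\cap G$. The Haar
measures of $G$ and $A$ give mass $1$ to $\SL_n(\OOO_v)$ and to
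$A(\OOO_v)=A\cap\SL_n(\OOO_v)$. As in the introduction, they define
measures $\mm_\X$ and $\mu_x$, for $x\in\X$, on the closed subspace
$\X=G/\Gamma$ of $\X_1$. A permutation matrix $P$ preserves $\X$ and
$\mm_\X$, since $PgR^n=PgP^{-1}R^n$.

It will be enough to work in $\X$. Indeed, for $f\in C_c^\infty(\X_1)$,
define $\overline f\in C_c^\infty(\X)$ by letting $\overline f(x)$ be
the mean of $f(\diag(\lambda,1,\dots,1)x)$ over
$\lambda\in\OOO_v^\times$. Since $G_1=\OOO_v^\times\ltimes G$,
$A_1=\OOO_v^\times\times A$ and $[\GL_n(R):\Gamma]=q-1$, we have
\begin{equation}\label{eq:XX1}
\overline\mu_x(f)=\mu_x(\overline f)\quad\text{for }x\in\X,
\qquad\text{and}\qquad
\mm_\X(\overline f)=(q-1)\,\mm_{\X_1}(f)\,.
\end{equation}

Let $\sys(x)$ be the least norm of a nonzero vector of $x\in\X_1$. This
positive continuous function is bounded away from $0$ on compact sets.
Conversely, Mahler's criterion \cite[Theo.~1.1]{KST} states that
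$\{x\in\X_1:\sys(x)\geq\epsilon\}$ is compact for every $\epsilon>0$.
This converse is not used in the proof of Theorem \ref{theo:main}.

A continuous function with compact support on $\X$ or $\X_1$ is a
uniform limit of locally constant functions supported in a fixed compact
open set. Hence the weak-star convergence of positive Radon measures may
be tested on $C_c^\infty$.

\section{Divergent orbits and maximal empty boxes}\label{sec:class}

This section proves Theorem \ref{theo:class} and is not used afterwards.
Call $x=gR^n\in\X_1$ {\it axial} if it has a nonzero vector on each
coordinate axis. This means that $gP$ is diagonal for some
$P\in\GL_n(K)$. Rescaling a column of $P$, we may require $\det P=1$.
The axial lattices are therefore the elements of $A_1\GL_n^1(K)R^n$.

Suppose that $x$ is axial. When $a$ tends to infinity in $A_1$, its
smallest diagonal entry tends to $0$, and so does $\sys(ax)$. Hence
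$A_1x$ is divergent.

Suppose now that $x$ has no nonzero vector on some axis, say the first
one. For $\mb k\in\ZZ^n$, call the box $B_{\mb k}=\{y\in K_v^n:
|y_i|\leq q_v^{k_i}\text{ for all }i\}$ {\it empty} if
$B_{\mb k}\cap x=\{0\}$. Fix $\ell\in\NN$. Since $x$ is discrete,
$B_{(\ell,-m,\dots,-m)}$ is empty for $m$ large. An empty box injects in
$K_v^n/x$, so its volume is at most $\kappa^n$. There is thus a maximal
empty box $B_{\mb k}$ with $k_1\geq\ell$.

By maximality, for each $j$ there exists $y^{(j)}\in x$ with
$|y^{(j)}_j|=q_v^{k_j+1}$ and $|y^{(j)}_i|\leq q_v^{k_i}$ for $i\neq j$.
In the expansion of $\det(y^{(1)},\dots,y^{(n)})$, the diagonal term is
strictly larger than all the others. This determinant hence has absolute
value $\prod_iq_v^{k_i+1}$. As it is a nonzero element of $(\det g)R$,
we obtain $\prod_iq_v^{k_i+1}\geq1$.

Choose $a=\diag(a_1,\dots,a_n)\in A_1$ with $|a_i|=q_v^{-k_i-1}$ for
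$i<n$. By the last inequality, $|a_n|\geq q_v^{-k_n-1}$. Since
$B_{\mb k}$ is empty, $\sys(ax)\geq1$. But $|a_1|<q_v^{-\ell}$ and $\ell$
is arbitrary. By Mahler's criterion, $A_1x$ is not divergent.
\cqfd

\section{Equidistribution of closed horospheres by counting}
\label{sec:horo}

\subsection{Generating tuples of a dense lattice}

We view an $n\times(n-1)$ matrix over $K_v$ as the $n$-tuple of its rows.
Let $\Y$ be the open set of those matrices that have rank $n-1$.

\begin{lemm}\label{lem:generate}
Let $\Psi\in C_c^\infty(\Y)$. For every free lattice $M$ of row vectors
in $K_v^{n-1}$, we have
\[
\covol(M)^n\sum_{y\in M^n\text{ generating }M}\Psi(y)
=\frac{\int\Psi}{\zeta_v(2)\cdots\zeta_v(n)}+\bigO(\rho(M)^{1/2})\,.
\]
\end{lemm}

\dem We first show that, uniformly over all lattices $M'$ of $K_v^{n-1}$,
\begin{equation}\label{eq:apriori}
\covol(M')^n\sum_{y\in(M')^n}|\Psi(y)|=\bigO(1)\,.
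\end{equation}
If the sum is nonzero, then $M'$ contains a basis of $K_v^{n-1}$ of
bounded norm, so that $\rho(M')=\bigO(1)$ by Lemma \ref{lem:lattice} (2).
It remains to apply Lemma \ref{lem:lattice} (1) to $(M')^n$ and to the
characteristic function of a fixed large ball containing the support of
$\Psi$.

For $I$ squarefree, let $E_I$ be the set of the $y\in M^n$ such that,
for every $\ppp\mid I$, the rows of $y$ fail to span $M/\ppp M$. Let
$S(I)=\covol(M)^n\sum_{y\in E_I}\Psi(y)$. A tuple generates $M$ if and
only if it lies in no $E_\ppp$, and an element of $\Y$ lies in only
finitely many $E_\ppp$. The quantity to be estimated is therefore
$\sum_I\mu_v(I)S(I)$.

The set $E_I$ is a union of cosets of $(IM)^n$. Let $\beta(I)$ be their
proportion in $M^n/(IM)^n$. By the Chinese remainder theorem, $\beta$ is
multiplicative, and $1-\beta(\ppp)=\prod_{i=2}^n(1-\redn(\ppp)^{-i})$ by
Equation \eqref{eq:rank}. Hence
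\[
\sum_I\mu_v(I)\beta(I)=\frac1{\zeta_v(2)\cdots\zeta_v(n)}\,.
\]
By Lemma \ref{lem:lattice} (1) and (3), there exists $\delta>0$,
independent of $M$ and $I$, such that $S(I)=\beta(I)\int\Psi$ whenever
$\redn(I)\rho(M)\leq\delta$.

To treat the other $I$, choose a hyperplane of $M/\ppp M$ for each
$\ppp\mid I$. The number of choices is
$\prod_{\ppp\mid I}\frac{\redn(\ppp)^{n-1}-1}{\redn(\ppp)-1}\leq
\redn(I)^{n-1}/\varphi_v(I)$. Each choice defines a sublattice $M'$ of
index $\redn(I)$ in $M$, and $E_I$ is the union of the sets $(M')^n$.
Thus $\beta(I)$ and, by Equation \eqref{eq:apriori}, $S(I)$ are both
$\bigO\big(\frac1{\redn(I)\varphi_v(I)}\big)$. The total error is at
most a constant times
\[
\sum_{\redn(I)>\delta/\rho(M)}\frac{|\mu_v(I)|}{\redn(I)\varphi_v(I)}
\leq\Big(\frac{\rho(M)}\delta\Big)^{1/2}
\prod_\ppp\Big(1+\frac1{\redn(\ppp)^{1/2}(\redn(\ppp)-1)}\Big),
\]
and this product converges.
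\cqfd

\subsection{Unfolding}

For $h\in\GL_{n-1}(K_v)$, let $\widetilde h=
\big(\begin{smallmatrix}(\det h)^{-1}&0\\0&h\end{smallmatrix}\big)\in G$,
so that
\begin{equation}\label{eq:conj}
\widetilde h\,\uuu_{\mb t}=\uuu_{(\det h)\,h\mb t}\;\widetilde h\,.
\end{equation}
Let $\sigma_h$ be the image on $\X$ of the Haar probability measure of
$(K_v/R)^{n-1}$ under $\mb t\mapsto\widetilde h\,\uuu_{\mb t}R^n$. Let
$M_h$ be the lattice generated by the rows of $h^{-1}$.

\begin{prop}\label{prop:horo}
Let $f\in C_c^\infty(\X)$. For every $h\in\GL_{n-1}(K_v)$, we have
\[
\sigma_h(f)=Z^{-1}\,\mm_\X(f)+\bigO(\rho(M_h)^{1/2})\,.
\]
\end{prop}

\dem Cutting the support of $f$ into small compact open sets, write
$f(g\Gamma)=\sum_{\gamma\in\Gamma}\psi(g\gamma)$ with $\psi\in
C_c^\infty(G)$. Then $\mm_\X(f)=\int_G\psi$. Let $p(g)\in\Y$ consist of
the last $n-1$ columns of $g^{-1}$. The group $U=\{\uuu_{\mb t}\}$ is
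the subgroup of $G$ fixing the last $n-1$ vectors of the canonical basis.
Hence $p$ induces a homeomorphism $U\backslash G\to\Y$, and we may define
$\Psi\in C_c^\infty(\Y)$ by
\[
\Psi(p(g))=\int_{K_v^{n-1}}\psi(\uuu_{\mb t}\,g)\,d\mb t\,.
\]
Since $G$ preserves the volume of $\Y$, the positive functional
$\psi\mapsto\int\Psi$ is right invariant, so it is a multiple of the Haar
measure. If $\psi$ is the characteristic function of $\SL_n(\OOO_v)$,
then $\Psi$ is that of the set of matrices over $\OOO_v$ whose reduction
to the residue field has rank $n-1$. By Equation \eqref{eq:rank}, we
therefore have, for our given $f$,
\begin{equation}\label{eq:intPsi}
\int\Psi=\mm_\X(f)\prod_{i=2}^n(1-q_v^{-i})\,.
\end{equation}

The map $\mb t\mapsto(\det h)h\mb t$ multiplies volumes by
$|\det h|^n$, and $p(\widetilde h\gamma)=p(\gamma)h^{-1}$. Equation
\eqref{eq:conj} hence gives
\[
\sigma_h(f)=\kappa^{1-n}\!\!\sum_{\gamma\in(U\cap\Gamma)\backslash\Gamma}
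\int_{K_v^{n-1}}\psi(\widetilde h\,\uuu_{\mb t}\,\gamma)\,d\mb t
=\kappa^{1-n}\,|\det h|^{-n}\sum_{y\in p(\Gamma)}\Psi(yh^{-1})\,.
\]
Expanding determinants along the first column, we see that a matrix $y$
over $R$ lies in $p(\Gamma)$ if and only if its maximal minors generate
$R$. This says that $y$ has rank $n-1$ modulo every prime, that is, its
rows generate $R^{n-1}$. So $yh^{-1}$ runs over the generating
$n$-tuples of $M_h$. As $\covol(M_h)=\kappa^{n-1}|\det h|^{-1}$, we get
\[
\sigma_h(f)=\kappa^{1-n^2}\covol(M_h)^n
\sum_{y\in M_h^{\,n}\text{ generating }M_h}\Psi(y)\,.
\]
We conclude by Lemma \ref{lem:generate} and Equations \eqref{eq:intPsi}
and \eqref{eq:Z}.
\cqfd

\subsection{The total mass}

The classical formula below is not needed for Theorem \ref{theo:main}.
It serves to state the results in terms of probability measures, and it
follows quickly from Proposition \ref{prop:horo}.

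\begin{coro}\label{coro:mass}
We have $\|\mm_\X\|=Z$, hence $c_{K,n}=(n-1)!\,\|\mm_{\X_1}\|$.
\end{coro}

\dem Take $h=\lambda I_{n-1}$ with $|\lambda|\to+\infty$. The probability
measures $\sigma_h$ converge to $Z^{-1}\mm_\X$, so it suffices to prove
that they are tight. Let $0<\epsilon<1\leq|\lambda|$. A nonzero vector of
$\widetilde h\,\uuu_{\mb t}R^n$ with norm at most $\epsilon$ provides
$r\in R$ with $0<|r|\leq\epsilon|\lambda|^{n-1}$ such that $r\mb t$ is
within $\epsilon/|\lambda|$ of $R^{n-1}$. As distinct elements of $R$ are
at distance at least $1$, there are at most $q_v\epsilon|\lambda|^{n-1}$
possible values of $r$. For each of them, $r\mb t$ is uniformly
distributed in $(K_v/R)^{n-1}$, so the condition on $\mb t$ has
probability $\bigO((\epsilon/|\lambda|)^{n-1})$. Thus
$\sigma_h\{\sys\leq\epsilon\}=\bigO(\epsilon^n)$, and Mahler's criterion
gives the tightness. The second claim follows by Equation \eqref{eq:XX1}.
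\cqfd

\begin{rema}\label{rem:constant}{\rm
In \cite[Lem.~4.8]{DPS}, the constant is obtained as
$(n-1)!\,\|\mm_{\X_1}\|$, and a closed formula is then substituted for
the mass. The value displayed in \cite[Theo.~1.2]{DPS} is
$(-1)^{n-1}(1-q_v^{-1})$ times ours, and in particular is negative for
even $n$. As a check, take $R=\FF_q[T]$ and $n=2$. Adding the inverses of
the orders of the stabilisers in $\GL_2(R)$ of the even vertices of the
modular ray gives
\[
\|\mm_{\X_1}\|=\frac1{q(q-1)^2(q+1)}+\sum_{k\geq1}\frac1{(q-1)^2q^{2k+1}}
=\frac1{(q-1)^2(q^2-1)}=\frac{\zeta_K(-1)}{q-1}\,.
\]}
\end{rema}

\section{From closed horospheres to divergent orbits}\label{sec:orbits}

In this section, $s_2,\dots,s_n,d,s$ are nonzero elements of $R$ such that
\begin{equation}\label{eq:hyp}
d\mid s_i\mid s\ \text{ for all }i,\qquad s\in\{s_2,\dots,s_n\},\qquad
N=\log_{q_v}|s|\geq1\,.
\end{equation}
We write $\mb s=(s_2,\dots,s_n)$ and
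$\Lambda_{\mb s}=\prod_{i=2}^n\Phi(s_i)$. Theorem \ref{theo:main} is the
case $d=s_2=\dots=s_n=s$.

\subsection{Distribution of the reduced fractions}
\label{subsec:fractions}

A {\it $d$-class} of $\Phi(s_i)$ is a nonempty intersection of
$\Phi(s_i)$ with a coset of $d^{-1}R/R$. The $d$-classes partition
$\Phi(s_i)$, and there is only one if $d=s_i$.

\begin{lemm}\label{lem:fractions}
Let $F$ be an $R$-periodic function on $K_v$ which is constant on the
balls of radius $r$. Its mean over a $d$-class $E$ of $\Phi(s_i)$ and its
mean over $K_v/R$ differ by
$\bigO\big(\frac{4^{\omega(d)}}{|d|\,r}\|F\|_\infty\big)$.
\end{lemm}

\dem We may assume that $F$ has mean $0$ over $K_v/R$. Fix $b/s_i\in E$.
The coset containing $E$ consists of the fractions $(b+(s_i/d)y)/s_i$
with $y\in R/dR$. A prime factor of $s_i/d$ never divides the numerator.
Any other prime factor $\ppp$ of $s_i$ divides $d$, and it divides the
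numerator for exactly one class of $y$ modulo $\ppp$. If $J$ is the
product of these other primes, then
\[
\sum_{t\in E}F(t)=\sum_{I\mid J}\mu_v(I)\sum_{t\in C_I}F(t)\,,\qquad
\card E=|d|\prod_{\ppp\mid J}\Big(1-\frac1{\redn(\ppp)}\Big)
\geq\frac{|d|}{2^{\omega(d)}}\,,
\]
where $C_I$ is a coset of $d^{-1}I/R$. If $\rho(d^{-1}I)\leq r$, the sum
over $C_I$ vanishes, by the argument of Lemma \ref{lem:lattice} (1).
Otherwise $\card C_I=|d|/\redn(I)=\bigO(1/r)$ by Lemma
\ref{lem:lattice} (3). As $J$ has at most $2^{\omega(d)}$ divisors, the
result follows.
\cqfd

\subsection{Equidistribution at a fixed diagonal time}
\label{subsec:symmetric}

As in \cite[\S 2]{DS2}, we put the $n$ axes on the same footing. Set
$s_1=s$. For $\mb z\in\prod_{i=1}^n\Phi(s_i)$, let
$L_{\mb z}=R^n+R\,\mb z$. Multiplying $\mb z$ by an element of
$(R/sR)^\times$ does not change $L_{\mb z}$, and this group acts
transitively on each $\Phi(s_j)$. Hence, for $\mb z$ uniformly
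distributed and for any given $j$,
\begin{equation}\label{eq:freeze}
\text{the law of $L_{\mb z}$ is unchanged if we impose $z_j=1/s_j$.}
\end{equation}
For $\mb t\in\Lambda_{\mb s}$, we have
\begin{equation}\label{eq:model}
L_{(1/s,\,\mb t)}=\diag(1/s,1,\dots,1)\,\uuu_{\mb t}R^n\,.
\end{equation}
Thus for every $a=\diag(a_1,\dots,a_n)$ with $\det a=s$, the law of
$aL_{\mb z}$ is a probability measure $\eta_a$ on $\X$.

\begin{prop}\label{prop:pointwise}
Let $f\in C_c^\infty(\X)$. For every such $a$ and every
$j\in\{1,\dots,n\}$, we have
\[
\eta_a(f)=Z^{-1}\,\mm_\X(f)+\bigO\Big(
4^{\omega(d)}\max_{i\neq j}\Big|\frac{s\,a_i}{d\,a_j}\Big|
+\max_{i\neq j}\Big|\frac s{d\,a_i}\Big|^{1/2}\Big).
\]
\end{prop}

\dem Permuting the coordinates replaces $f$ by one of $n!$ functions
with the same integral. Since at least two of $s_1,\dots,s_n$ are equal
to $s$, we may thus assume that $j=1$ and $s_n=s$, though $s_1$ may now
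differ from $s$. By \eqref{eq:freeze}, we take $\mb z=(1/s_1,\mb t)$ with
$\mb t$ uniform in $\prod_{i=2}^n\Phi(s_i)$. Choose $\delta>0$, depending
only on $f$, such that $f$ is invariant under $\uuu_{\mb y}$ whenever
$\|\mb y\|\leq\delta$. Let
\[
a'=\diag(a_2,\dots,a_n)\qquad\text{and}\qquad
r=\delta\,\min_{i\geq2}\Big|\frac{a_1}{s\,a_i}\Big|\,.
\]

{\it Case $s_1=s$} (the only one needed for Theorem \ref{theo:main}).
Let $h=a'$, so that $\det h=s/a_1$. By Equation \eqref{eq:model},
$f(aL_{\mb z})$ is the value at $\mb t$ of the function
$F:\mb t\mapsto f(\widetilde h\,\uuu_{\mb t}R^n)$ on $K_v^{n-1}$. This
function is $R^{n-1}$-periodic with mean $\sigma_h(f)$. By Equation
\eqref{eq:conj}, it is constant on the balls of radius $r$. Applying
Lemma \ref{lem:fractions} to one coordinate after the other, we get
\[
\eta_a(f)=\sigma_h(f)+\bigO\Big(\frac{4^{\omega(d)}}{|d|\,r}\Big).
\]
Since $\rho(M_h)=\bigO(\max_{i\geq2}|a_i|^{-1})$, Proposition
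\ref{prop:horo} concludes.

\smallskip
{\it General case.} It suffices to prove the estimate when $\mb t$ is
uniform in a fixed product of $d$-classes. As $d\mid s_1$, the lattice
$L'=R^{n-1}+R\,s_1\mb t$ then does not depend on $\mb t$, and
$L_{\mb z}=R\,\mb z+(\{0\}\times L')$. Multiply one of the vectors
$s_1\mb t$ by an inverse modulo $s$ of the numerator of $t_n$, and
translate it by $R^{n-1}$. This gives a vector $\mb y$ with last
coordinate $s_1/s$ such that $L'=R^{n-1}+R\,\mb y$. Let $B$ be the matrix
$I_{n-1}$ with its last column replaced by $\mb y$. Then $(s/s_1)B$ has
entries in $R$, $L'=BR^{n-1}$ and $\det B=s_1/s$. With $h=a'B$, we have
$\det h=s_1/a_1$ and
\[
aL_{\mb z}=\begin{pmatrix}a_1/s_1&0\\a'\mb t&a'B\end{pmatrix}R^n
=\widetilde h\,\uuu_{B^{-1}\mb t}\,R^n\,.
\]
The function $F:\mb t\mapsto f(\widetilde h\,\uuu_{B^{-1}\mb t}R^n)$ on
$K_v^{n-1}$ is $L'$-periodic, hence $R^{n-1}$-periodic, with mean
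$\sigma_h(f)$. It is constant on the balls of radius $r$, by Equation
\eqref{eq:conj} and since $|s_1|\leq|s|$. Finally, $M_h$ contains the
rows of $(s/s_1)Bh^{-1}=(s/s_1)(a')^{-1}$, so that
$\rho(M_h)=\bigO(\max_{i\geq2}|s/(d\,a_i)|)$. We conclude as in the first
case.
\cqfd

\subsection{Summation over the diagonal group}\label{subsec:sum}

Let $\mb k$ range over the elements of $\ZZ^n$ with $k_1+\dots+k_n=N$.
The diagonal matrices $a$ with $\det a=s$ and $|a_i|=q_v^{k_i}$ for all
$i$ form a coset of $A(\OOO_v)$. Let $\nu_{\mb k}$ be the average of the
measures $\eta_a$ over this coset. By \eqref{eq:freeze} and
\eqref{eq:model},
\begin{equation}\label{eq:decomp}
\frac1{\card\Lambda_{\mb s}}\sum_{\mb t\in\Lambda_{\mb s}}
\mu_{\uuu_{\mb t}R^n}=\sum_{\mb k}\nu_{\mb k}\,.
\end{equation}
Let $\Delta_N$ be the simplex defined by $k_1,\dots,k_n\geq0$, so that
\begin{equation}\label{eq:simplex}
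\card\Delta_N=\binom{N+n-1}{n-1}=\frac{N^{n-1}}{(n-1)!}+\bigO(N^{n-2})\,.
\end{equation}

\begin{theo}\label{theo:general}
Let $f\in C_c^\infty(\X)$. With $w=1+\omega(d)+\log_{q_v}|s/d|$, we have
\[
\sum_{\mb k\in\Delta_N}\big|\nu_{\mb k}(f)-Z^{-1}\mm_\X(f)\big|
+\sum_{\mb k\notin\Delta_N}|\nu_{\mb k}(f)|=\bigO(w\,N^{n-2})\,.
\]
\end{theo}

\dem The lattice $aL_{\mb z}$ contains $aR^n$, so its systole is at most
$\min_i|a_i|$. Hence there exists $m$, depending only on $f$, such that
$\nu_{\mb k}(f)=0$ unless $\min_ik_i\geq-m$. The second sum therefore has
$\bigO(N^{n-2})$ nonzero terms, each at most $\|f\|_\infty$.

For $\mb k\in\Delta_N$, let $e(\mb k)$ be the least of the numbers $k_i$
and $|k_i-k_j|$ with $i\neq j$. Any given value $e$ is taken at
$\bigO(N^{n-2})$ points. The corresponding terms of the first sum are
$\bigO(1)$. If $e\geq2w$, they are
$\bigO(q_v^{2w-e}+q_v^{(w-e)/2})=\bigO(q_v^{w-e/2})$, by Proposition
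\ref{prop:pointwise} applied to the index $j$ for which $k_j$ is largest.
It remains to note that $2w+\sum_{e\geq2w}q_v^{w-e/2}=\bigO(w)$.
\cqfd

\noindent{\bf Proof of Theorem \ref{theo:main}. }
Let $f\in C_c^\infty(\X_1)$. Apply Theorem \ref{theo:general} to
$\overline f$ and use Equations \eqref{eq:XX1}, \eqref{eq:decomp} and
\eqref{eq:simplex}. Since $c_{K,n}=(n-1)!\,Z/(q-1)$, we obtain
\begin{equation}\label{eq:final}
\frac{c_{K,n}}{N^{n-1}\card\Lambda_{\mb s}}
\sum_{\mb t\in\Lambda_{\mb s}}\overline\mu_{\uuu_{\mb t}R^n}(f)
=\mm_{\X_1}(f)+\bigO\Big(\frac wN\Big).
\end{equation}
When $d=s_2=\dots=s_n=s$, we have $\card\Lambda_{\mb s}=
\varphi_v(s)^{n-1}$ and $w\leq2\,\omega(s)$. The last assertion of the
theorem follows from Equation \eqref{eq:omega}.
\cqfd

We end with the case of unequal denominators. Let $\nu_{\mb s}^\lozenge$
be the average of the measures $\nu_{\mb k}$ over the $\mb k\in\Delta_N$
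with $k_1=\max_ik_i$. This is the measure with the same name in
\cite{DPS}, where the first coordinate is our $k_1-N$.

\begin{coro}\label{coro:general}
Let $\mb s,d,s$ satisfy \eqref{eq:hyp} and vary so that $N\to+\infty$
and $\log_{q_v}|s/d|=o(N)$. Then, for the weak-star convergence on $\X$
and on $\X_1$ respectively,
\[
\nu_{\mb s}^\lozenge\longrightarrow\frac{\mm_\X}{\|\mm_\X\|}
\qquad\text{and}\qquad
\frac{(n-1)!}{N^{n-1}\card\Lambda_{\mb s}}
\sum_{\mb t\in\Lambda_{\mb s}}\overline\mu_{\uuu_{\mb t}R^n}
\longrightarrow\frac{\mm_{\X_1}}{\|\mm_{\X_1}\|}\,.
\]
The second convergence persists if $\Lambda_{\mb s}$ is replaced by a
union of sets $\Lambda_{\mb s'}$, where the tuples $\mb s'$ satisfy
\eqref{eq:hyp} with the same $d$ and $s$.
\end{coro}

\dem We have $w=o(N)$ by Equation \eqref{eq:omega}. By symmetry, the
condition $k_1=\max_ik_i$ holds for a proportion at least $1/n$ of the
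points of $\Delta_N$. The two limits hence follow from Theorem
\ref{theo:general}, Equation \eqref{eq:final} and Corollary
\ref{coro:mass}. Two sets $\Lambda_{\mb s'}$ are equal or disjoint, and
Equation \eqref{eq:final} is uniform in $\mb s'$. Taking a convex
combination gives the last claim.
\cqfd

The first limit is \cite[Theo.~8.1]{DPS} when $R$ is principal, $n\mid
N$, the $s_i$ form a chain for divisibility with least element $d$, and
$\log_{q_v}|s/d|=\bigO(N/\ln N)$. The last claim contains
\cite[Coro.~8.4]{DPS}, once the factor $(n-1)!/N^{n-1}$, which is missing
from that statement, is restored.

\end{document}
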